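\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ow}{\overline\omega}
\newcommand{\up}{\underline\psi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Curvature Blow-up Rates of Long-Time Solutions to KRF]{Curvature Blow-up Rates of Long-Time Solutions to the K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curvature blow-up rate of a long-time solution to the normalized K\"ahler-Ricci flow can depend on the initial metric, which answers a question of Fong and Y.~Zhang. We construct a smooth projective threefold of Kodaira dimension one and determine the rate of every solution on it. The rate is $e^{3t/2}$ if the initial K\"ahler class lies on one of finitely many hyperplanes, and $e^t$ otherwise. The proof rests on sharp estimates that hold across singular fibers. Moreover, for each $N$ we find a minimal threefold of general type on which the curvature of every solution grows faster than $e^{Nt}$.
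\end{abstract}

\maketitle

\section{Introduction}

Consider a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$, evolving by the normalized K\"ahler-Ricci flow
\begin{equation}\label{nkrf}
\partial_t\omega=-Ric(\omega)-\omega,\qquad \omega(0)=\omega_0.
\end{equation}
The solution exists for all time exactly when $K_X$ is nef \cite{C,Ts,TZz}. We assume that $K_X$ is semi-ample. The Abundance Conjecture says that this is no restriction, and a proof in the projective case has recently been announced \cite{OA}. Write
\[
f:X\to X_{can}
\]
for the semi-ample fibration, $X_y=f^{-1}(y)$ for its fibers, and $\chi$ for a K\"ahler form on $X_{can}$ with $f^*\chi\in2\pi c_1(K_X)$.

Song-Tian \cite{ST07,ST12,ST16} proved that $\omega(t)$ converges weakly to a canonical metric on $X_{can}$ and has bounded scalar curvature. Away from the singular fibers the convergence is smooth and the Ricci curvature is bounded, by Hein-Lee-Tosatti \cite{HLT}. The Gromov-Hausdorff limit was identified by Lee-Tosatti-J.~Zhang \cite{LTZ}. The full curvature tensor is usually unbounded, so that the solution is of type IIb rather than type III. Tosatti-Y.G.~Zhang \cite{ToZyg} determined the type in most cases, and Y.~Zhang \cite{Zys26} has completed the classification for projective $X$. The type is independent of $\omega_0$, globally by Y.~Zhang \cite{Zys17} and Wondo-Z.~Zhang \cite{WZ}, and on each fiber by Fong-Y.~Zhang \cite{FZys}.

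This article concerns the size of the curvature of type IIb solutions. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ for a constant $C$.

\begin{defn}[Blow-up rate]
A solution has \emph{blow-up rate $\tau(t)$ on $X_y$} if, for every sufficiently small neighborhood $U$ of $X_y$,
\[
\sup_U|Rm(\omega(t))|_{\omega(t)}\asymp\tau(t)\quad\text{for large }t.
\]
The blow-up rate on $X$ is defined by taking $U=X$.
\end{defn}

Suppose $0<kod(X)<n$. On a regular fiber which is not a finite quotient of a torus, the rate is $e^t$ for every $\omega_0$ \cite[Theorem 1.10]{FZys}, the lower bound coming from \cite{ToZyg}. Near a singular fiber, an increasing curvature bound $\tau(t)$ for one solution gives the bound $e^{C\tau(t)}$ for any other \cite[Theorem 1.4]{FZys}. This leaves open the singular case of \cite[Question 1.2(2)]{FZys}:

\begin{ques}\label{mainq}
Let $X_y$ be a singular fiber on which the flow is of type IIb.
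\begin{itemize}
\item[(1)] Do all solutions have the same blow-up rate on $X_y$?
\item[(2)] How large can the rate be, and can it be computed?
\end{itemize}
\end{ques}

We begin with an estimate that holds up to and across a singular fiber when $kod(X)=1$. Its hypothesis is that the fibration has a limit when the base is magnified about $y$. We call such a limit a \emph{rescaling model}, and we call it \emph{nondegenerate} if the initial class stays K\"ahler in the limit (Definition \ref{model}). The hypothesis involves $\omega_0$ only through its class.

\begin{thm}\label{tech}
Assume that $kod(X)=1$ and that $(X,[\omega_0])$ has a rescaling model at $y$ with exponent $\beta$. Let $\sigma$ be a coordinate on $X_{can}$ centered at $y$. Then on a neighborhood of $X_y$, for all $t\ge0$,
\[
\omega(t)\ge C^{-1}\big(|\sigma|+e^{-t/(2\beta)}\big)^{2\beta-2}\sqrt{-1}\,d\sigma\wedge d\bar\sigma .
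\]
If the model is nondegenerate, then also $|Rm(\omega(t))|_{\omega(t)}\le Ce^t$ there.
\end{thm}

Nondegeneracy can fail along walls in the interior of the K\"ahler cone. This leads to our main result, which answers Question \ref{mainq}(1) in the negative.

\begin{thm}\label{main}
There is a smooth projective threefold $X$, with $K_X$ semi-ample, $kod(X)=1$ and at least one singular fiber, which has the following property. To each singular fiber $X_y$ is attached a finite union of hyperplanes $W_y\subset H^{1,1}(X,\mathbb R)$, and some K\"ahler class lies in all the $W_y$. For an arbitrary K\"ahler metric $\omega_0$ on $X$:
\begin{itemize}
\item[(i)] if $[\omega_0]\notin W_y$, the blow-up rate on $X_y$ is $e^t$;
\item[(ii)] if $[\omega_0]\in W_y$, the blow-up rate on $X_y$ is $e^{3t/2}$. More precisely, for a coordinate $\sigma$ centered at $y$, uniformly for small $\sigma$ and large $t$,
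\[
\max_{X_\sigma}|Rm(\omega(t))|_{\omega(t)}\asymp e^t\big(|\sigma|+e^{-t}\big)^{-1/2}.
\]
\end{itemize}
The blow-up rate on $X$ is $e^{3t/2}$ if $[\omega_0]\in\bigcup_yW_y$, and $e^t$ otherwise.
\end{thm}

\begin{rem}
By \cite[Theorem 1.3]{FZys}, a solution of kind (i) is not uniformly equivalent near $X_y$ to one of kind (ii). So the uniform equivalence of all solutions, which holds in the type III case \cite{Zys17,WZ}, fails in the type IIb case. Products with tori and with curves of higher genus give examples for all $n\ge3$ and $1\le kod(X)\le n-2$.
\end{rem}

Turning to Question \ref{mainq}(2), we show that the exponent cannot be bounded in terms of the dimension, even when the volume does not collapse.

\begin{thm}\label{fast}
For each integer $k\ge2$ there is a smooth projective threefold $X$ with $K_X$ nef and big, and a fiber $X_y$, such that for every solution of \eqref{nkrf} and every neighborhood $U$ of $X_y$,
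\[
\sup_U|Rm(\omega(t))|_{\omega(t)}\ge C^{-1}t^{-2k}e^{kt}\quad\text{for large }t.
\]
\end{thm}

Removing the normalization gives two statements about the Ricci flow on closed six-manifolds.

\begin{cor}
There is a smooth path of metrics $g_a$, $|a|<1$, on a closed six-manifold, whose Ricci flows $g_a(s)$ exist for all $s\ge0$ and satisfy
\[
\sup|Rm(g_a(s))|\asymp1\ \text{ for each }a\ne0,\qquad \sup|Rm(g_0(s))|\asymp\sqrt s
\]
for large $s$. For each $N$ there is a long-time Ricci flow on a closed six-manifold with $\sup|Rm|\ge s^N$ for large $s$.
\end{cor}

\begin{rem}
We prove no upper bound in the setting of Theorem \ref{fast}. We do not know whether the rate can depend on $\omega_0$ on a surface, or within a single K\"ahler class.
\end{rem}

The mechanism behind Theorem \ref{main} is the following. The singular fibers contain surfaces $E\cong\mathbb P^1\times\mathbb P^1$. When the base is magnified, $E$ specializes to the Hirzebruch surface $\mathbb F_2$ if its two rulings have different areas, and to a quadric cone if the areas agree. In the second case a sphere in the class of the antidiagonal shrinks much faster than any holomorphic curve, and a bubble $\C\times(\text{Eguchi-Hanson})$ forms around it.

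Comparing the potential with its fiber average, as we do below, is an idea of Song-Tian \cite{ST07} and Tosatti \cite{To}; see also \cite{FZ}. The closest estimates across singular fibers that we know of concern collapsing Ricci-flat metrics. They are due to Gross-Wilson \cite{GW} for elliptic K3 surfaces, and to Y.~Li \cite{Li1,Li2,Li3} for fibers with canonical singularities. Our fibers are non-reduced, and we replace gluing by an induction on scales. Eguchi-Hanson bubbling on K3 surfaces is classical \cite{Ko}.

The paper is arranged as follows. Section \ref{s:schwarz} proves a sharp Schwarz lemma near a fiber, and Section \ref{s:metric} deduces Theorem \ref{tech}. Section \ref{s:example} constructs the threefold and its rescaling models. Section \ref{s:wall} analyzes the bubble and completes the proof of Theorem \ref{main}. Theorem \ref{fast} is proved in Section \ref{s:fast}.

\section{A sharp Schwarz lemma near fibers}\label{s:schwarz}

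From now on we work with
\[
\ow(s)=e^t\omega(t),\quad s=e^t-1,\qquad\text{which solves}\quad\partial_s\ow=-Ric(\ow).
\]
Norms, traces, Laplacians and curvature refer to $\ow(s)$ unless indicated otherwise, and $\square=\partial_s-\Delta$. Thus $|Rm(\omega(t))|_{\omega(t)}=e^t|Rm|$. For holomorphic functions $z=(z_j)$ we write $\omega_z=\sqrt{-1}\sum dz_j\wedge d\bar z_j$. The letters $c,C$ denote positive constants, which may depend on $\omega_0$.

By Song-Tian \cite{ST16} (and Z.~Zhang \cite{Z} when $kod(X)=n$), on $X\times[1,\infty)$ we have
\begin{equation}\label{ST}
\ow^n\asymp s^{kod(X)}\omega_0^n,\qquad \ow\ge cs\,f^*\chi,\qquad |\mathrm{scal}(\ow)|\le C/s.
\end{equation}
If $\theta$ is the pull-back of a K\"ahler form of bounded curvature by a holomorphic map, the parabolic Chern-Lu inequality reads
\begin{equation}\label{CL}
\square\log\tr\theta\le C\tr\theta,
\end{equation}
with $C=0$ if the target is flat. A holomorphic function $g$ and a holomorphic vector field $V$ satisfy $\square|g|^2=-|\nabla g|^2$, $\square|\nabla g|^2\le0$ and $\square\log|V|^2\le0$.

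\begin{lem}\label{bern}
If $g$ is holomorphic near a compact domain $D\subset X$ and $s_1<s_2$, then
\[
\sup_D|\nabla g|^2(s_2)\le\sup_{\partial D\times[s_1,s_2]}|\nabla g|^2+\frac{\sup_D|g|^2}{s_2-s_1}.
\]
\end{lem}

\begin{proof}
Apply the maximum principle to the subsolution $(s-s_1)|\nabla g|^2+|g|^2$.
\end{proof}

In this section and the next, $kod(X)=1$. Let $\sigma$ be a coordinate centered at $y$ which identifies a neighborhood of $y$ with $\mathbb D=\{|\sigma|<2\}$. We also regard $\sigma$ as a function on $X$.

\begin{defn}\label{model}
A \emph{rescaling model} of $(X,[\omega_0])$ at $y$ consists of an $(n+1)$-dimensional K\"ahler manifold $(M,\omega_M)$, a proper surjective holomorphic map $(u,\lambda):M\to\mathbb D^2$ with connected fibers, a $(1,1)$-form $\theta$ on $M$, an integer $m\ge1$ and an \emph{exponent} $\beta\in(0,1]$. Write $M_\lambda$ for the fibers of $\lambda$. We require the following, with constants uniform for $|u|\le1$ and $0<\lambda\le1$.
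\begin{itemize}
\item[(M1)] The map $\lambda$ is a submersion, and $(u,\lambda)$ is a submersion where $u\ne0$.
\item[(M2)] For $0<\lambda\le1$, $M_\lambda$ is identified biholomorphically with $\{|\sigma|<2\lambda^m\}\subset X$, so that $\sigma=\lambda^mu$, $\omega_0^n\asymp\lambda^{2m\beta}\omega_M^n$, and $\omega_0-\theta$ is $\ddb$-exact on $M_\lambda$.
\item[(M3)] The form $\theta$ is the pull-back of a K\"ahler form by a holomorphic map. For $0<\lambda\le1$ there is a smooth function $\varrho$ on $M_\lambda$ with
\[
|\varrho|\le C,\qquad\theta+\ddb\varrho>0,\qquad(\theta+\ddb\varrho)^n\ge c\,\omega_M^n.
\]
\end{itemize}
The model is \emph{nondegenerate} if $\theta$ is K\"ahler. In that case (M3) holds with $\varrho=0$.
\end{defn}

Fix a rescaling model. On $M_\lambda\cap\{|u|\le1\}$, for $s\ge1$, \eqref{ST} and (M2) give
\begin{equation}\label{vol}
\ow^n\asymp T\omega_M^n,\qquad\text{where }\ T=s\lambda^{2m\beta}.
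\end{equation}
A power of $K_X$ is trivial over $\mathbb D$, so there is a volume form $\mu$ on $f^{-1}(\mathbb D)$ with $\ddb\log\mu=0$. Then $\partial_s\ow=\ddb\log\big(\ow^n/((1+s)\mu)\big)$, and the logarithm is bounded by \eqref{ST}. Integrating in time and using (M2), we can write
\[
\ow=\theta+\ddb\psi\ \text{ on }M_\lambda,\qquad|\partial_s\psi|\le C\ \text{ on }\{|u|\le1\}.
\]
On the annular region $\mathcal A=\{\frac18\le|u|\le1\}\subset M_\lambda$, let $\up=\up(u,s)$ be the average of $\psi$ over the fibers of $u$ with respect to $\theta^{n-1}$. The total mass $V_0$ of this measure is a positive cohomological constant. Put
\[
h=T|\nabla u|^2.
\]

\begin{lem}\label{fiber}
The following hold on $\mathcal A$ for $s\ge1$, uniformly in $\lambda$.
\begin{itemize}
\item[(i)] If $h\le\Lambda$ on a fiber, then $|\psi-\up|\le A(\Lambda)$ on that fiber.
\item[(ii)] $\square(\psi-\up)\ge\tr\theta+ch-C|\nabla u|^2-C$.
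\end{itemize}
\end{lem}

\begin{proof}
We have $n\,\omega_u\wedge\ow^{n-1}=|\nabla u|^2\ow^n$, and $\omega_u\wedge\omega_M^{n-1}\asymp\omega_M^n$ on $\mathcal A$. By \eqref{vol}, the restrictions to a fiber $F$ satisfy
\begin{equation}\label{fibervol}
(\theta+\ddb\psi)^{n-1}=\ow^{n-1}\asymp h\,\omega_M^{n-1}.
\end{equation}
The fibers over $\frac18\le|u|\le1$, $0\le\lambda\le1$ form a compact smooth family of K\"ahler manifolds, and $0\le\theta\le C\omega_M$. Hence there are uniform $\alpha,C>0$ with $\int_Fe^{-\alpha(\varphi-\sup\varphi)}\omega_M^{n-1}\le C$ for all $\theta$-plurisubharmonic $\varphi$ on $F$. By \cite[Theorem A]{DGG}, the oscillation of a solution of the Monge-Amp\`ere equation for a semipositive form of positive volume is bounded in terms of these constants, the dimension, and an $L^2$ bound on the normalized density. This gives (i).

For (ii), integration along the fibers gives $V_0\ddb\up=u_*\big((\ow-\theta)\wedge\theta^{n-1}\big)$. Since $\ow\ge|\nabla u|^{-2}\omega_u$ and $\theta\ge0$,
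\[
V_0\,\up_{u\bar u}\ge T\int_Fh^{-1}\theta^{n-1}-C.
\]
By \eqref{fibervol}, $\int_Fh\,\theta^{n-1}\le C$. The Cauchy-Schwarz inequality then gives $\int_Fh^{-1}\theta^{n-1}\ge c$. So $\Delta\up\ge ch-C|\nabla u|^2$. Finally, $\square\psi=\partial_s\psi-n+\tr\theta$, and both time derivatives are bounded.
\end{proof}

The constants in (ii) do not depend on any bound for $h$. This is what allows an induction on scales.

\begin{prop}\label{schwarz}
On $\{|\sigma|\le1\}$, for $s\ge1$,
\[
s|\nabla\sigma|^2\le C\big(|\sigma|+s^{-1/(2\beta)}\big)^{2-2\beta}.
\]
In particular, for each $\eta>0$ we have $h\le C_\eta$ on $M_\lambda\cap\{|u|\le1\}$ whenever $s\ge1$ and $T\ge\eta$.
\end{prop}

\begin{proof}
Let $R\ge1$ be a constant to be chosen. For $r=2^{-j}$, $j\ge0$, set
\[
H(r)=\sup\big\{sr^{2\beta-2}|\nabla\sigma|^2:\ |\sigma|\le r,\ sr^{2\beta}\ge R\big\}.
\]
If $\lambda^m=r$, this is the supremum of $h$ over $|u|\le1$ and $T\ge R$. By \eqref{ST}, $H(1)$ is bounded independently of $R$. We claim that there is a constant $C_0$ such that, for every $\Lambda\ge1$ and $R\ge R(\Lambda)$,
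\begin{equation}\label{induct}
H(r)\le\Lambda\quad\Longrightarrow\quad H(r/2)\le C_0.
\end{equation}

Put $q=2^\beta\in(1,2]$. Fix $u_0$ with $|u_0|=\frac12$, and $s_0$ with $T_0:=s_0r^{2\beta}\ge qR$. On $\{|u-u_0|\le\frac14\}\times[s_0/q,s_0]$ we have $h\le\Lambda$. So $|\psi-\up|\le A$ there, for some $A=A(\Lambda)\ge1$. Consider
\[
Q=\log(T_0|\nabla u|^2)-\frac{\psi-\up}{A}-Lb,\qquad b=16|u-u_0|^2+\frac{s_0-s}{(1-q^{-1})s_0},
\]
with $L=1+\log2\Lambda$. On the parabolic boundary $b\ge1$, so $Q\le0$. Since $|\nabla u|^2\le\Lambda/R$ and $s_0\ge R$, we may choose $R(\Lambda)$ so that $|\nabla u|^2\le1$ and $L|\square b|\le1/A$. At a maximum of $Q$ off the parabolic boundary, \eqref{CL} and Lemma \ref{fiber}(ii) give
\[
0\le A\,\square Q\le C-ch.
\]
Hence $Q\le C$ everywhere. As $b$ vanishes on the fiber over $u_0$ at time $s_0$, we get $h\le C_1$ there, with $C_1$ independent of $\Lambda$, $R$ and $r$.

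Thus $h\le C_1$ on $\{|u|=\frac12\}$ whenever $T\ge qR$. Suppose now that $s(r/2)^{2\beta}\ge R$, that is, $T\ge q^2R$. Lemma \ref{bern} on $\{|u|\le\frac12\}\times[s/q,s]$ gives
\[
|\nabla u|^2\le qC_1/T+C/s\le C/T\quad\text{on }\{|u|\le\tfrac12\}.
\]
This proves \eqref{induct}.

Choose $\Lambda\ge C_0$ larger than the bound for $H(1)$, and then $R=R(\Lambda)$. By induction, $H(r)\le\Lambda$ for all dyadic $r$. For $s\ge R$ the proposition follows by taking the least dyadic $r$ with $r\ge|\sigma|$ and $sr^{2\beta}\ge R$. For $1\le s\le R$ it follows from \eqref{ST}.
\end{proof}

\section{Metric estimates near fibers and proof of Theorem \ref{tech}}\label{s:metric}

\begin{prop}\label{lower}
There are $\eta\in(0,1)$ and $c>0$ with the following property. Let $s_0\ge4$ and $0<\lambda\le1$ satisfy $T_0:=s_0\lambda^{2m\beta}\ge\eta$. Then for $s\in[s_0-1,s_0]$,
\[
\ow\ge c(\theta+T_0\omega_u)\quad\text{on }M_\lambda\cap\{\tfrac14\le|u|\le\tfrac34\}.
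\]
If $T_0=\eta$, the same holds on $M_\lambda\cap\{|u|\le\frac34\}$.
\end{prop}

\begin{proof}
By \eqref{vol} and (M3), we can fix $\eta$ so small that
\begin{equation}\label{small}
\ow^n<(\theta+\ddb\varrho)^n\quad\text{on }\{|u|\le1\},\text{ whenever }s\ge1\text{ and }T\le\eta.
\end{equation}
For $s\in[s_0-3,s_0]$ we have $T_0/4\le T\le T_0$. So Proposition \ref{schwarz} gives $\ow\ge cT_0\omega_u$, and in particular $|\nabla u|\le C$. It remains to bound $\tr\theta$.

On $\mathcal A\times[s_0-3,s_0]$, Lemma \ref{fiber} gives
\[
|\psi-\up|\le C,\qquad\square(\psi-\up)\ge\tr\theta-C.
\]
Let $\gamma(u,s)\in[0,1]$ be a cut-off function which vanishes near the parabolic boundary and equals $1$ on $\{\frac14\le|u|\le\frac34\}\times[s_0-2,s_0]$. Then $\square\log\gamma\le C\gamma^{-2}$. For a large constant $A$, the function $Q=\log(\gamma^2\tr\theta)-A(\psi-\up)$ satisfies $\square Q\le-\tr\theta+C\gamma^{-2}$. At its maximum $\gamma^2\tr\theta\le C$. So $\tr\theta\le C$ where $\gamma=1$.

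Now let $T_0=\eta$ and $D=M_\lambda\cap\{|u|\le\frac12\}$. Subtract from $\psi$ the harmonic function of $u$ which agrees with $\up(\cdot,s_0)$ on $|u|=\frac12$. This does not change $\ow$ or $\partial_s\psi$, and afterwards $|\psi|\le C$ on $\partial D\times[s_0-2,s_0]$. We claim that the bound holds in $D$ as well.

For the upper bound, note that $\Delta_{\omega_M}\psi\ge-C$. The domains $D$, for $0\le\lambda\le1$, form a smooth family of compact connected manifolds with boundary. So the solutions of $\Delta_{\omega_M}b=-1$, $b|_{\partial D}=0$ are uniformly bounded, and the maximum principle gives $\psi\le C$. For the lower bound, at an interior minimum of $\psi-\varrho$ we would have $\ow\ge\theta+\ddb\varrho$, contradicting \eqref{small}. Hence $\psi\ge-C$.

We can now repeat the previous argument on $D\times[s_0-2,s_0]$ with $Q=\log(\gamma^2\tr\theta)-A\psi$, where $\gamma$ is a cut-off function of time alone. Since $\tr\theta$ is already bounded on $\partial D$, we get $\tr\theta\le C$ on $D\times[s_0-1,s_0]$.
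\end{proof}

Given $|\sigma_0|\le\frac12$ and $s_0\ge4$, define $\lambda$, $u_0$ and a function $\zeta$ by
\begin{equation}\label{choice}
\lambda^m=\max\big\{2|\sigma_0|,(\eta/s_0)^{1/(2\beta)}\big\},\qquad u_0=\lambda^{-m}\sigma_0,\qquad\zeta=4(T_0/\eta)^{1/2}(u-u_0).
\end{equation}
Then $T_0\ge\eta$ and $|u_0|\le\frac12$, and at least one of these is an equality. For $0<a\le1$ let
\[
\cP(a)=\{|\zeta|\le a\}\times[s_0-a,s_0]\subset M_\lambda\times[1,\infty).
\]
We call $\cP(1)$ the \emph{cylinder} centered at $(\sigma_0,s_0)$. By Proposition \ref{lower} and \eqref{vol},
\begin{equation}\label{cyl}
\ow\ge c(\theta+\omega_\zeta),\qquad\ow^n\asymp T_0\,\omega_M^n\qquad\text{on }\cP(1).
\end{equation}

\begin{cor}\label{bounded}
Let $O\subset M$ be an open set containing all points at which $\theta$ is not positive definite. Then $|Rm|\le C_O$ at all points of $\cP(\frac12)$ outside $O$, uniformly in $(\sigma_0,s_0)$.
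\end{cor}

\begin{proof}
On a fixed neighborhood of the points in question, $\theta\asymp\omega_M$. If $T_0=\eta$, then \eqref{cyl} gives $\ow\asymp\omega_M$. Otherwise $|u|\ge\frac14$, so $u$ is part of a coordinate system $(z,u)$ of definite size, and \eqref{cyl} gives $\ow\asymp\omega_z+\omega_\zeta$. In both cases $\ow$ is uniformly equivalent to a Euclidean metric on a coordinate ball of definite size, for a definite time. The interior estimates of Sherman-Weinkove \cite{ShW} then bound the curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
On bounded time intervals there is nothing to prove. For large time, the first assertion is Proposition \ref{schwarz}, and the second is Corollary \ref{bounded} with $O=\emptyset$.
\end{proof}

\section{A threefold and its rescaling models}\label{s:example}

Let $\mathcal A_2(\ell)=\mathbb H_2/\Gamma(\ell)$ be the moduli space of principally polarized abelian surfaces with full level $\ell$ structure. The space $\mathcal A_2(4)$ is smooth and carries a universal family. The group $G=\Gamma(2)/\pm\Gamma(4)$ acts on it and on the associated family of smooth Kummer surfaces, and $\mathcal A_2(4)/G=\mathcal A_2(2)$.

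An automorphism of a principally polarized abelian surface which fixes the $2$-torsion points is an involution or the identity. If it is not $\pm1$, its associated idempotents are endomorphisms, and they split the surface as a polarized product of elliptic curves. So $G$ acts freely off the locus of products. At a product the stabilizer is generated by $\iota=(1,-1)$, which acts on the period matrix by the reflection $\tau_{12}\mapsto-\tau_{12}$. Therefore $\mathcal A_2(2)$ is smooth, and the products form a smooth divisor in it with local equation $\tau_{12}^2=0$.

The Satake compactification of $\mathcal A_2(2)$ is a projective threefold with one-dimensional boundary. A general complete intersection curve $B$ in it is smooth, misses the boundary, and meets the divisor of products transversally in a nonempty set. Let $\widetilde B\subset\mathcal A_2(4)$ be the preimage of $B$, and let $\pi:\cK\to\widetilde B$ be the Kummer family.

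On the Kummer surface of a product $A'\times A''$, the fixed locus of $\iota$ consists of eight disjoint smooth rational curves $C_1,\dots,C_8$. They come from the translates of $A'$ and $A''$ by $2$-torsion points. The singularities of $\cK/G$ are thus curves of transversal $A_1$ points. We define
\[
X=\text{the blow-up of }\cK/G\text{ along its singular locus},\qquad f:X\to B.
\]
This is a smooth projective threefold, crepant over $\cK/G$. The Hodge bundle $\pi_*K_{\cK/\widetilde B}$ has positive degree, and the components of $\widetilde B$ are hyperbolic. So $K_X$ is the pull-back of an ample $\mathbb Q$-divisor on $B$, and $f$ is the semi-ample fibration. Also $R^1\pi_*\mathcal O=0$, and $R^2\pi_*\mathcal O$ is dual to the Hodge bundle. Hence $H^2(\cK,\mathcal O)=0$ and $H^2(X,\mathcal O)=0$.

The singular fibers of $f$ lie over the products. Near such a point $y$ we may use $w=\tau_{12}$ as a coordinate on $\widetilde B$, and $\sigma=w^2$ on $B$. The period of $dz_1\wedge dz_2$ on the class of $C_i$ is a nonzero multiple of $w$. So $C_i$ does not deform to first order, and its normal bundle in $\cK$ is $\mathcal O(-1)^{\oplus2}$. It follows that
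\[
f^*y=2F+\sum_{i=1}^8E_i,\qquad F\cong\cK_0/\iota,\qquad E_i\cong\mathbb P^1\times\mathbb P^1,
\]
where $\cK_0$ is the fiber of $\cK$ over $w=0$. Let $\ell_i,\ell_i'$ be the rulings of $E_i$, where $\ell_i$ is contracted in $\cK/G$. Define
\[
W_y=\bigcup_{i=1}^8\big\{\kappa\in H^{1,1}(X,\mathbb R):\ \kappa\cdot\ell_i=\kappa\cdot\ell_i'\big\}.
\]

\begin{lem}\label{walls}
The set $W_y$ is a union of hyperplanes, and there is a K\"ahler class lying on all these hyperplanes for all $y$.
\end{lem}

\begin{proof}
Let $\Theta$ be the polarization, and let $e=\sum e_j$ be the sum of the sixteen exceptional curves on the blow-up of an abelian surface at its $2$-torsion points. These define $G$-invariant rational classes on $\cK$, and hence classes on $X$ pulled back from $\cK/G$. Since $\Theta\cdot\ell_i=0<\Theta\cdot\ell_i'$, the first assertion holds.

Consider $\alpha=4\Theta-e$, and compute on the blown-up abelian surface. We have $\alpha^2=16$ and $\alpha\cdot e_j=1$. On a Jacobian, each of the sixteen symmetric theta divisors contains six $2$-torsion points, and each point lies on six of them. Their proper transforms $\Theta_a$ satisfy
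\[
\alpha=\tfrac43\Theta+\tfrac16\textstyle\sum\Theta_a,\qquad\alpha\cdot\Theta_a=2.
\]
So $\alpha$ is ample. On a product, the curves $\widehat C_i$ over the $C_i$ satisfy
\[
\alpha=2\Theta+\tfrac12\textstyle\sum\widehat C_i,\qquad\alpha\cdot\widehat C_i=0.
\]
So $\alpha$ is nef and big on $\cK_0$, and the $C_i$ are its only null curves.

Let $E$ be the sum of all the $E_i$ over all $y$. For small $\varepsilon>0$, the class $\alpha-\varepsilon E$ is ample on the regular fibers. It is ample on $F$, because it pulls back to $\alpha-2\varepsilon\sum C_i$ on $\cK_0$. On $E_i$ it equals $-\varepsilon K_{E_i}$, which is ample and has equal degrees on the two rulings. Adding a large multiple of $K_X$ gives the required class.
\end{proof}

To describe the models, let $S_\lambda=\{\xi\in\C^3:\xi\cdot\xi=\lambda^2\}$, where $\xi\cdot\xi=\sum\xi_j^2$. Let $\Omega_\lambda$ be the residue of $d\xi_1\wedge d\xi_2\wedge d\xi_3/(\xi\cdot\xi-\lambda^2)$, and put $\mu_\lambda=\Omega_\lambda\wedge\overline\Omega_\lambda$. On $\C^3\setminus0$ we have $\ddb|\xi|\asymp|\xi|^{-1}\omega_\xi$. So on $S_\lambda$, uniformly in $\lambda$,
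\begin{equation}\label{quadric}
\mu_\lambda\asymp|\xi|^{-2}\omega_\xi^2\asymp(\ddb|\xi|)^2.
\end{equation}

\begin{prop}\label{models}
For every K\"ahler class $[\omega_0]$ and every singular fiber $X_y$, there is a rescaling model with $m=2$ and $\beta=\frac12$. If $[\omega_0]\notin W_y$, it is nondegenerate.

If $[\omega_0]\in W_y$, there is a nonempty finite collection of disjoint open sets in $M$, called \emph{necks}. Each neck carries holomorphic functions $\xi$ which identify its intersection with $M_\lambda$, $0<\lambda\le1$, with $(S_\lambda\cap\{|\xi|<4\})\times\mathbb D$. On this set, for $|\xi|\le3$ and $|u|\le1$,
\begin{equation}\label{neckmodel}
\theta\ge c(\omega_\xi+\omega_u),\qquad\omega_M^3\asymp\mu_\lambda\wedge\omega_u,\qquad\theta\text{ is exact}.
\end{equation}
The form $\theta$ is positive definite on $M$ except at the points of the necks where $\xi=0$.
\end{prop}

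\begin{proof}
\emph{Step 1: the spaces.} Work over a small $w$-disc. Contracting the $C_i$ gives a space $\cK^0$ with eight nodes, whose central fiber has $A_1$ points. The involution $\iota$ acts as $-1$ on the tangent space at each node, because it fixes the exceptional quadric pointwise and $\iota^*w=-w$. By the equivariant Morse lemma with a parameter, there are coordinates near each node in which
\[
\cK^0=\{x\cdot x=w^2\},\qquad\iota(x,w)=(-x,-w).
\]
The two small resolutions are the blow-ups of the ideals $(x_1+\sqrt{-1}x_2,\,x_3\pm w)$. For $\epsilon\in\{+,-,0\}^8$, let $\cK^\epsilon$ be obtained by taking the small resolution of sign $\epsilon_i$ at the $i$-th node, or keeping the node if $\epsilon_i=0$. Put
\[
N^\epsilon=\{(p,v,\lambda)\in\cK^\epsilon\times\C^2:\ w(p)=\lambda v\}.
\]
Blow up $N^\epsilon$ along the ideal $(x,v)$ at each of the eight places, and divide by the involution $(\iota,-v,\lambda)$. Call the result $M^\epsilon$, and set $u=v^2$. For $\lambda\ne0$ we have $v=w/\lambda$. So the blow-up of the slice is the blow-up $\widetilde\cK$ of $\cK^0$ at its nodes, and $M^\epsilon_\lambda$ is a neighborhood of $X_y$ on which $\sigma=\lambda^2u$.

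Suppose that no $\epsilon_i$ is $0$. Then $N^\epsilon$ is a smooth family of K3 surfaces over the $(v,\lambda)$-plane. The center of the blow-up is the fixed locus of the involution, namely the product of the eight exceptional curves with $\{v=0\}$ and the $\lambda$-disc. Hence $M^\epsilon$ is smooth and satisfies (M1). Let $\Omega$ be the relative $2$-form induced by $dz_1\wedge dz_2$, which is anti-invariant. Then $\Omega\wedge dv$ trivializes the relative canonical bundle of $M^\epsilon$ over the $\lambda$-disc, while $\Omega\wedge dw=\lambda\,\Omega\wedge dv$ trivializes $K_X$ near $X_y$. This gives the volume condition in (M2), with $2m\beta=2$.

If $\epsilon_i=0$, the chart $\xi=x/v$ of $M^\epsilon$ is
\begin{equation}\label{chart}
\{(\xi,\lambda):\xi\cdot\xi=\lambda^2\}\times\{u\text{-disc}\}.
\end{equation}
The curves $\{\xi=0,\lambda=0\}$ in these charts are the only singularities of $M^\epsilon$.

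\emph{Step 2: the polarization.} To a K\"ahler class with degrees $a_i,b_i$ on the rulings of $E_i$ we attach $\epsilon$ as follows. If $a_i=b_i$, put $\epsilon_i=0$. Otherwise choose $\epsilon_i$ so that $\widetilde\cK\to\cK^\epsilon$ contracts the ruling of smaller degree. The K\"ahler classes with a given $\epsilon$ form an open cone in a rational subspace, and $H^2(X,\mathcal O)=0$. So $[\omega_0]$ is a positive combination of ample line bundles $L$ which have the same $\epsilon$ as $[\omega_0]$.

Fix such an $L$, with degrees $a_i,b_i$, and put $c_i=\min(a_i,b_i)>0$. The exceptional divisor $\widetilde E_i\subset\widetilde\cK$ maps isomorphically to $E_i$ and has normal bundle $\mathcal O(-1,-1)$. Hence the pull-back of $L$ to $\widetilde\cK$ has the form $L'-\sum c_i\widetilde E_i$, where $L'$ comes from $\cK^\epsilon$. If $\epsilon_i\neq0$, then $L'$ has degree $|a_i-b_i|$ on the $i$-th exceptional curve.

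Let $\mathcal E_i$ be the exceptional divisors in the blow-up of $N^\epsilon$. The involution acts on $L'-\sum c_i\mathcal E_i$. Along $\mathcal E_i$ the action is trivial for $\lambda\ne0$, and therefore for all $\lambda$. So this bundle descends to a line bundle $\mathcal L$ on $M^\epsilon$, which restricts to $L$ on $M^\epsilon_\lambda$ for $\lambda\ne0$.

We check that $\mathcal L$ is ample on each component of $\{u=\lambda=0\}$.
\begin{itemize}
\item One component is $F$. It moves in a trivial family as $\lambda$ varies, so $\mathcal L|_F$ is numerically $L|_F$.
\item If $\epsilon_i=0$, the $i$-th of the remaining components is a quadric cone, on which $\mathcal L=\mathcal O(c_i)$.
\item If $\epsilon_i\ne0$, it is $\mathbb P(\mathcal O(-2)\oplus\mathcal O)=\mathbb F_2$. Here $\mathcal L$ has degree $c_i>0$ on the fibers. On the negative section, which corresponds to the subbundle $\mathcal O$, it has degree $|a_i-b_i|>0$.
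\end{itemize}
Thus $\mathcal L$ is relatively ample over a neighborhood of $(u,\lambda)=(0,0)$. Take the appropriate positive combination of the resulting Fubini-Study forms, and add $\omega_u+\omega_\lambda$. We obtain a form $\theta$ on $M^\epsilon$, which is the restriction of a K\"ahler form under an embedding into a product of projective spaces and $\C^2$. By construction, $\omega_0-\theta$ is $\ddb$-exact on $M^\epsilon_\lambda$ for $\lambda\ne0$. Rescaling $v,\lambda,w,x$ by constants, we may assume that all this holds over $\mathbb D^2$, and that the charts \eqref{chart} are defined for $|\xi|<4$.

\emph{Step 3: conclusion.} If $[\omega_0]\notin W_y$, take $M=M^\epsilon$ and $\omega_M=\theta$.

Otherwise choose a nearby K\"ahler class outside $W_y$. Its sign vector $\epsilon'$ agrees with $\epsilon$ wherever $\epsilon_i\ne0$. Let $M=M^{\epsilon'}$, which is K\"ahler by Step 2, after shrinking and rescaling. From the ideals in Step 1, the natural map $M\to M^\epsilon$ is a small resolution of the singular curves in \eqref{chart} and an isomorphism elsewhere. Pull $\theta$ back to $M$, and let the necks be the preimages of the charts.

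The first property in \eqref{neckmodel} is clear. The second holds because the resolution is small, so that $\Omega_\lambda\wedge du$ trivializes the relative canonical bundle. The third holds because the chart \eqref{chart} is contractible. For (M3), take $\varrho=\varepsilon\gamma(\xi)|\xi|$ in each neck, where $\gamma$ equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$, and $\varepsilon$ is small. The volume bound follows from \eqref{quadric} and \eqref{neckmodel} where $|\xi|\le1$, and from $\theta\asymp\omega_M$ elsewhere.
\end{proof}

\section{Curvature estimates on the walls and proof of Theorem \ref{main}}\label{s:wall}

Suppose that $[\omega_0]\in W_y$, and put
\[
\delta(\sigma,s)=(|\sigma|+1/s)^{1/2}.
\]
We consider cylinders centered at points $(\sigma_0,s_0)$ where $\delta$ is small. By \eqref{choice}, $\delta\asymp\lambda$ throughout the cylinder. By Corollary \ref{bounded}, the curvature is bounded on $\cP(\frac12)$ outside the parts $\{|\xi|<\frac12\}$ of the necks. In the part $|\xi|\le3$ of a neck, \eqref{cyl} and \eqref{neckmodel} show that on $\cP(1)$,
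\begin{equation}\label{neck}
\ow\ge c(\omega_\xi+\omega_\zeta),\qquad\ow^3\asymp\mu_\lambda\wedge\omega_\zeta,\qquad\ow\text{ is exact}.
\end{equation}
In particular $\ow\asymp\omega_\xi+\omega_\zeta$ wherever $|\xi|$ is bounded below. On the fibers of $\zeta$ we have
\begin{equation}\label{neckfiber}
\ow^2\asymp|\nabla\zeta|^2\mu_\lambda\le C\mu_\lambda.
\end{equation}

\begin{lem}\label{lift}
On $\cP(\frac12)\cap\{|\xi|\le1\}$, the coordinate vector field $\partial_\zeta$ satisfies $|\partial_\zeta|\le C$. Consequently $|\nabla\zeta|\asymp1$ there.
\end{lem}

\begin{proof}
Let $\hat\omega=\ddb(|\xi|+|\zeta|^2)$. By \eqref{quadric} and \eqref{neck}, $\hat\omega^3\asymp\ow^3$. Hence
\[
|\partial_\zeta|^2\le\tr_{\hat\omega}\ow\le C(\tr\hat\omega)^2.
\]
Let $\gamma(\zeta,s)$ be a cut-off function equal to $1$ on $\cP(\frac12)$ and vanishing near the parabolic boundary of $\cP(1)$. The function $Q=\log(\gamma^4|\partial_\zeta|^2)+|\xi|+|\zeta|^2$ is bounded above on $\{|\xi|=1\}$, and $\square Q\le C\gamma^{-2}-\tr\hat\omega$. At an interior maximum $\gamma^2\tr\hat\omega\le C$, so $\gamma^4|\partial_\zeta|^2\le C$. Thus $Q\le C$.
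\end{proof}

For non-collapsing we use Bamler's results \cite{Ba} on the pointed Nash entropy $\mathcal N_{p,s}(\tau)$, which is non-increasing in $\tau$. Let $\nu_\tau$ be the conjugate heat kernel measure at time $s-\tau$ based at $(p,s)$, and let $\tau\le1$. For a compact flow of real dimension six with bounded scalar curvature on $[s-2\tau,s]$, he proves the following.
\begin{itemize}
\item[(B1)] $\iint d_{s-\tau}^2\,d\nu_\tau\,d\nu_\tau\le C\tau$ \cite[Corollary 3.7]{Ba}.
\item[(B2)] $\mathcal N_{q,s-\tau}(\tau)-\mathcal N_{p,s}(2\tau)\le C+C\tau^{-1/2}\int d_{s-\tau}(q,\cdot)\,d\nu_\tau$ for all $q$ \cite[Corollary 5.11]{Ba}.
\item[(B3)] $\mathrm{Vol}\,B_s(p,r)\asymp r^6\exp\mathcal N_{p,s}(r^2)$ for small $r$ \cite[Theorems 6.1 and 8.1]{Ba}.
\end{itemize}
These apply to $\ow$ by \eqref{ST}.

\begin{lem}\label{noncollapse}
There are $c,r_0>0$ such that $\mathrm{Vol}\,B_s(p,r)\ge cr^6$ for all $r\le r_0$ and $(p,s)\in\cP(\frac12)\cap\{|\xi|\le1\}$.
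\end{lem}

\begin{proof}
The trace of $\ddb|\xi|\ge0$ is at least the trace of its restriction to a fiber. So the arithmetic-geometric mean inequality, \eqref{quadric} and \eqref{neckfiber} give $\Delta|\xi|\ge c$.

Choose cut-off functions $\gamma_1,\gamma_2$ of $(\xi,\zeta)$, supported in $\{|\xi|<2,|\zeta|<1\}$, with $\gamma_1=1$ on $\{|\xi|\le1,|\zeta|\le\frac12\}$ and $\gamma_2=1$ near the support of $\gamma_1$. By \eqref{neck}, their gradients and Laplacians are bounded, and so is $|\nabla|\xi||$. Hence $b=\gamma_2|\xi|$ is a smooth function on $X$ with
\[
0\le b\le2,\qquad\Delta b\ge c-C(1-\gamma_1).
\]
For a time-independent function $g$ we have $\frac{d}{d\tau}\int g\,d\nu_\tau=\int\Delta g\,d\nu_\tau$. Applying this first to $1-\gamma_1$ and then to $b$, we find for $\tau\le\frac14$ that
\[
\int(1-\gamma_1)\,d\nu_\tau\le C\tau,\qquad\int b\,d\nu_\tau\ge c\tau-C\tau^2.
\]
So we can fix small uniform constants $\tau,c_1>0$ with $\nu_\tau(\{b\ge c_1\})\ge c_1$. By (B1), this set contains a point $q$ with $\int d_{s-\tau}(q,\cdot)\,d\nu_\tau\le C$. Since $|\xi(q)|\ge c_1$, the metric is uniformly Euclidean near $q$, and (B3) gives $\mathcal N_{q,s-\tau}(\tau)\ge-C$. Then $\mathcal N_{p,s}(2\tau)\ge-C$ by (B2). The lemma follows from the monotonicity of $\mathcal N$ and (B3).
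\end{proof}

Next we identify the bubbles, and read off their size from a period.

\begin{lem}\label{bubble}
There is $c_0>0$ with the following property. Consider a sequence of cylinders with $\lambda_j\to0$, points $(p_j,s_j)\in\cP(\frac14)$, and numbers $d_j\le\frac14$. Put $K_j=|Rm|(p_j,s_j)$. Assume that $K_jd_j^2\to\infty$, and that $|Rm|/K_j$ is bounded, independently of $j$, on
\[
\{|\zeta-\zeta(p_j)|\le d_j\}\times[s_j-d_j^2,s_j].
\]
Then along a subsequence $\lambda_jK_j$ is bounded, and the maximum of $\lambda_j|Rm|(\cdot,s_j)$ over the fiber through $p_j$ is at least $c_0$.
\end{lem}

\begin{proof}
Since $K_j\to\infty$, the point $p_j$ lies in a neck and $|\xi(p_j)|<\frac12$. By \eqref{neck}, the balls of radius $cd_j$ about $p_j$ stay in $\{|\xi|<1,\ |\zeta-\zeta(p_j)|<d_j\}$. Rescale the flow parabolically by $K_j$ about $(p_j,s_j)$. By Lemma \ref{noncollapse} and Hamilton's compactness theorem, a subsequence converges to a complete non-flat K\"ahler-Ricci flow. Its scalar curvature vanishes by \eqref{ST}, so it is a static Ricci-flat K\"ahler threefold $N$. It has Euclidean volume growth by Lemma \ref{noncollapse}. By Lemma \ref{lift} we may assume that
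\[
K_j^{1/2}(\zeta-\zeta(p_j))\to z,\qquad K_j^{-1/2}\partial_\zeta\to V.
\]
Here $z$ is a holomorphic function with bounded gradient, $V$ is a bounded holomorphic vector field, and $V(z)=1$.

We claim that $N$ splits. Let $Z$ be the $(1,0)$-gradient of $\bar z$, and put $W=V-aZ$ with $a=1/\sup|Z|^2$. Since $N$ is Ricci-flat, $V$ and $Z$ are annihilated by the rough Laplacian. So $|W|^2$ and $|Z|^2$ are bounded subharmonic functions. By P.~Li \cite{PLi}, their averages over large balls tend to their suprema.

Take a tangent cone of $N$ at infinity. On its regular part the convergence is smooth \cite{CC}. There $W$ and $Z$ converge to vector fields of constant lengths $\sup|W|$ and $\sup|Z|$, which are parallel by the Bochner formula. They are orthogonal, because $\langle W,Z\rangle=1-a|Z|^2$. By \cite{CCM}, the limit of $z$ splits a factor $\C$ off the cone. By the codimension four theorem \cite{CN}, the other factor has a smooth three-dimensional Einstein link. So it is $\mathbb R^4/\Gamma$, with $\Gamma$ acting freely on $S^3$. Moreover $\Gamma\ne1$, since $N$ is not flat. Then $(\mathbb R^4\setminus0)/\Gamma$ has no nonzero parallel vector field, and we conclude that $W\equiv0$. Thus $V=aZ$. Now $\bar\nabla V=0$ and $\nabla Z=0$, so $Z$ is parallel. Hence $N=\C\times N_0$, where $N_0=\{z=0\}$.

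The surface $N_0$ is the smooth limit of the rescaled fibers through $p_j$. By \eqref{neckfiber} and Lemma \ref{lift}, the forms $K_j\Omega_{\lambda_j}$ subconverge to a holomorphic $2$-form $\Omega_\infty$ on $N_0$. Its norm lies between two positive constants which do not depend on the sequence. The bounded harmonic function $\log|\Omega_\infty|^2$ is constant, so $\Omega_\infty$ is parallel. Therefore $N_0$ is a non-flat hyperk\"ahler four-manifold of Euclidean volume growth, and it is ALE \cite{CN,BKN}. By Kronheimer's classification \cite{Kr}, $H_2(N_0,\mathbb Z)$ is a nonzero negative definite root lattice, and no root is annihilated by all three K\"ahler forms.

Large compact domains of $N_0$ embed in $S_{\lambda_j}\cong T^*S^2$, preserving orientation. The group $H_2(S_{\lambda_j},\mathbb Z)$ is generated by the real sphere $\Sigma_j$, which has self-intersection $-2$. So $H_2(N_0,\mathbb Z)$ has rank one, its generator $\Sigma$ maps to $\pm\Sigma_j$, and $N_0$ is an Eguchi-Hanson space. The K\"ahler form has period zero on $\Sigma$, because $\ow$ is exact. Hence $\int_\Sigma\Omega_\infty\ne0$. The Eguchi-Hanson metric is unique up to scale, and its periods scale inversely to its curvature, so
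\[
\Big|\int_\Sigma\Omega_\infty\Big|\cdot\max_{N_0}|Rm|\asymp1
\]
with constants independent of the sequence. On the other hand, $|\int_{\Sigma_j}\Omega_{\lambda_j}|$ is a fixed multiple of $\lambda_j$ by homogeneity. So $K_j\lambda_j$ converges to a fixed multiple of $|\int_\Sigma\Omega_\infty|$. Both assertions follow.
\end{proof}

\begin{lem}\label{unbounded}
For any sequence of cylinders with $\lambda_j\to0$, we have $\sup_{\cP(1/8)}|Rm|\to\infty$.
\end{lem}

\begin{proof}
Suppose that the curvature stays bounded along a subsequence. In one neck, consider the connected surfaces $\{\zeta=0,|\xi|\le1\}$ at time $s_0$. By Shi's estimates and Lemmas \ref{lift} and \ref{noncollapse}, they have bounded geometry of all orders. Their volumes are bounded by \eqref{neckfiber}. So they subconverge smoothly to a compact connected K\"ahler surface $S$ with boundary, whose K\"ahler form is exact.

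The functions $\xi$ converge to a proper holomorphic map $S\to S_0\cap\{|\xi|\le1\}$. By \eqref{neck}, it is biholomorphic away from the vertex of the cone $S_0$. The preimage of the vertex is a compact analytic set, and exactness shows that it contains no curve. So the map is finite and bimeromorphic. As $S_0$ is normal, the map is an isomorphism. This is absurd, since $S_0$ is singular.
\end{proof}

\begin{prop}\label{exact}
For $\delta(\sigma,s)$ sufficiently small, $\max_{X_\sigma}|Rm|(\cdot,s)\asymp\delta(\sigma,s)^{-1}$.
\end{prop}

\begin{proof}
Let $\Phi(\sigma,s)=\delta(\sigma,s)\max_{X_\sigma}|Rm|(\cdot,s)$. This function is continuous, because $f$ is proper and open.

Given any sequence of cylinders with $\lambda_j\to0$, put $\Lambda_j=\sup_{\cP(1/8)}|Rm|$. Let $(p_j,s_j)$ maximize $\rho^2|Rm|$ on $\cP(\frac14)$, where
\[
\rho=\min\big\{\tfrac14-|\zeta|,\ (s-s_0+\tfrac14)^{1/2}\big\},
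\]
and put $d_j=\rho(p_j,s_j)/2$. Then $K_j\ge\Lambda_j/4$ and $K_jd_j^2\ge\Lambda_j/256$. Also $|Rm|\le4K_j$ on the region in Lemma \ref{bubble}. Since $\Lambda_j\to\infty$ by Lemma \ref{unbounded}, Lemma \ref{bubble} applies, and it has two consequences. First, $\lambda_j\Lambda_j$ is bounded along a subsequence. As the cylinders were arbitrary, $\Phi\le C$ for small $\delta$. Second, there are points with $\delta\to0$ at which $\Phi\ge c_1$. Here $c_1>0$ depends only on $c_0$ and on the constants in $\delta\asymp\lambda$.

Now suppose that there were points with $\delta\to0$ at which $c_1/4\le\Phi\le c_1/2$. Center the cylinders at these points, let $p_j$ maximize the curvature on the fiber $\{\zeta=0\}$ at time $s_0$, and take $d_j=\frac14$. The bound $\Phi\le C$ shows that Lemma \ref{bubble} applies. It gives $\Phi\ge c_1$ along a subsequence, a contradiction.

So for some $\delta_0>0$, the function $\Phi$ omits the interval $[c_1/4,c_1/2]$ on the connected set $\{\delta\le\delta_0\}$. It takes values at least $c_1$ somewhere on this set. Hence $\Phi>c_1/2$ on all of it.
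\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ and $W_y$ from Section \ref{s:example}; they have the stated properties by Lemma \ref{walls}. The regular fibers are K3 surfaces. So \cite[Theorem 1.10]{FZys} gives $\sup_U|Rm(\omega(t))|_{\omega(t)}\asymp e^t$ for every nonempty open set $U$ which is relatively compact in the union of the regular fibers. Part (i) follows from this, Proposition \ref{models} and Theorem \ref{tech}. Part (ii) is Proposition \ref{exact}, rewritten in terms of $t$. The last assertion follows because there are only finitely many singular fibers.
\end{proof}

\section{Arbitrarily fast blow-up, and proof of Theorem \ref{fast}}\label{s:fast}

The idea is to find a holomorphic function which vanishes to high order on $X_{can}$, but has a nondegenerate critical point on $X$. Fix $k\ge2$ and put $m=k+1$. Let $G=\mathbb Z/m$ act with weights $(k,k,k,1)$ on
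\[
Y=\{z=(x,w)\in\C^3\times\C:\ x\cdot x=w^{3k+1}\}.
\]
The action is free away from the origin. Write $o$ for the image of the origin in $Y/G$, and put $g=w^m$.

\begin{lem}\label{crepant}
The singularity $(Y/G,o)$ has a projective crepant resolution on which $g$ has a nondegenerate critical point $p$ lying over $o$.
\end{lem}

\begin{proof}
Blow up $\C^4/G$ with weights $\frac1m(k,k,k,1)$. One chart has coordinates $\xi=x/w^k$ and $g$. In it the proper transform of $Y/G$ is $\{\xi\cdot\xi=g\}\cong\C^3$, and the residue form of $Y$ is a constant multiple of $d\xi_1\wedge d\xi_2\wedge d\xi_3$. We take $p=\{\xi=0\}$.

Each of the other charts is, up to symmetry, the one with coordinates $x_2/x_1$, $x_3/x_1$, $a=w^k/x_1$, $b=x_1^m$ and $c=x_1w$, subject to $ab=c^k$. There the proper transform is $1+(x_2/x_1)^2+(x_3/x_1)^2=a^3c$. So the exceptional divisor is irreducible, the blow-up is crepant, and its singularities form a smooth curve of transversal $A_{k-1}$ points. These are resolved crepantly by further blow-ups.
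\end{proof}

\begin{lem}\label{global}
There is a smooth projective threefold $X$, with $K_X$ nef and big, such that $f:X\to X_{can}$ is the resolution of Lemma \ref{crepant} near some point $o\in X_{can}$. The K\"ahler-Einstein current $\omega_\infty$ of $X_{can}$ satisfies $\omega_\infty\ge c\,\omega_z$ on a punctured neighborhood of $o$.
\end{lem}

\begin{proof}
Let $Z_0$ be a normal projective compactification of $Y/G$ which is smooth except at $o$. Let $D$ be the closure of the image of $\{w=0\}$, so that $mD$ is Cartier. For a sufficiently ample $A$, choose general members $H_\pm\in|m(A\pm D)|$. Let $\pi:Z\to Z_0$ be the cyclic cover of degree $m$ branched along $H_++H_-\in|2mA|$. It is \'etale over $o$, and the only other singularities of $Z$ are transversal $A_{m-1}$ points over the curve $H_+\cap H_-$. The divisor $K_Z=\pi^*(K_{Z_0}+2(m-1)A)$ is ample. So $Z$ has a projective crepant resolution $X$, with $X_{can}=Z$. We write $o$ also for one of its preimages.

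We have $\pi^*H_+=mR$ for a Weil divisor $R$, and $\pi^*(A+D)-R$ is $m$-torsion. Its cyclic cover $\widehat Z\to Z$ is \'etale in codimension one, and near $o$ it is isomorphic to $Y\to Y/G$. Thus $\widehat Z$ is a log terminal threefold with ample canonical class, and its K\"ahler-Einstein current is the pull-back of $\omega_\infty$. By Guedj-Guenancia-Zeriahi \cite{GGZ}, the K\"ahler-Einstein current of such a threefold dominates a K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Take $X$ from Lemma \ref{global} and $y=o$, and let $\mathcal E$ be the exceptional set of $f$. We write $\chi$ for $f^*\chi$.

\emph{Step 1: the potential.} Let $\mu$ be a volume form with $\ddb\log\mu=\chi$. Then $\omega_\infty=\chi+\ddb\varphi_\infty$ and $\omega_\infty^3=e^{\varphi_\infty}\mu$, where $\varphi_\infty$ is bounded and is smooth off $\mathcal E$ \cite{Ts,TZz,EGZ}. Off $\mathcal E$ the flow can be written as
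\[
\ow=\omega_0+s\omega_\infty+\ddb\psi,\qquad\partial_s\psi=\log\frac{\ow^3}{(s\omega_\infty)^3},\qquad\psi(0)=0,
\]
and $\psi$ is bounded on finite time intervals. The map $f$ is a composition of blow-ups over the singular locus. So there are $A>0$ and a function $\rho\le0$, smooth off $\mathcal E$ with logarithmic poles along $\mathcal E$, such that $A\chi+\ddb\rho\ge\omega_0$. We use $\rho$ as a barrier, following Tsuji \cite{Ts}.

For small $\varepsilon>0$, at a spatial minimum of $\psi-\varepsilon\rho$ we have $\ow\ge s\omega_\infty$, and hence $\partial_s\psi\ge0$. At a spatial maximum of $\psi+\rho-A\varphi_\infty$ we have $\ow\le(s+A)\omega_\infty$, and hence $\partial_s\psi\le3\log(1+A/s)$. Integrating in time and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{pot}
0\le\psi\le C\log(2+s)-\rho.
\end{equation}

\emph{Step 2: a Schwarz lemma for the local cover.} The function $e=\tr\omega_z$ is well defined on a punctured neighborhood of $o$, and $\square\log e\le0$. For $s\ge1$, Lemma \ref{global} and \eqref{ST} give
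\[
\square\psi=\partial_s\psi-3+\tr\omega_0+s\tr\omega_\infty\ge cse-C.
\]
By the \L ojasiewicz inequality, $-\rho\le C\log(1/|z|)$ and $\omega_z\le C|z|^{-C}\chi$ near $o$. With \eqref{ST}, the latter gives $se\le C|z|^{-C}$.

Let $s_0$ be large, and put $r=Rs_0^{-1/2}\log s_0$, with $R\ge1$ to be chosen. On $\{r/4\le|z|\le2r\}\times[s_0/4,s_0]$, these bounds and \eqref{pot} give
\[
0\le\psi\le L,\qquad\log(s_0e)\le L,\qquad\text{where }L=C\log s_0
\]
and $C$ is independent of $R$. Let $b\ge0$ be a fixed smooth function of $(|z|/r,s/s_0)$ which vanishes on $\{r/2\le|z|\le r\}\times[s_0/2,s_0]$ and is at least $1$ on the parabolic boundary. Then $|\square b|\le C(e/r^2+1/s_0)$. The function $Q=\log(s_0e)-\psi/L-Lb$ is nonpositive on the parabolic boundary. At a maximum elsewhere,
\[
0\le L\,\square Q\le C-cs_0e+CL^2(e/r^2+1/s_0).
\]
If $R$ is fixed large enough, this forces $s_0e\le C$. So $Q\le C$, and
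\begin{equation}\label{ann}
e\le C/s_0\quad\text{on }\{r/2\le|z|\le r\}\times[s_0/2,s_0].
\end{equation}

\emph{Step 3: the curvature.} Let $D=f^{-1}(\{|z|\le r\})$, which is contained in $U$ for large $s_0$. On $\partial D$ we have $|\nabla g|^2\le m^2r^{2k}e$. So \eqref{ann} and Lemma \ref{bern} give
\[
|\nabla g|^2\le Cr^{2k}/s_0\quad\text{on }D\text{ at time }s_0.
\]
By \eqref{ann}, the distance from $p$ to $\partial D$ at time $s_0$ is at least $cr\sqrt{s_0}\ge1$. Put $K=\max\{1,\sup_D|Rm|(\cdot,s_0)\}$. Lift the harmonic function $g$ by the exponential map to the ball of radius $cK^{-1/2}$ in $T_pX$. The Schauder estimate in harmonic coordinates gives
\[
|\nabla\nabla g|^2(p)\le CK\sup_D|\nabla g|^2\le CKr^{2k}/s_0.
\]
On the other hand, $p$ is a critical point of $g$, so $\nabla\nabla g(p)$ does not depend on the metric. Its determinant is a fixed nonzero element of $K_X^{2}|_p$. By \eqref{ST}, the norm of this element is comparable to $s_0^{-3}$. Hence $|\nabla\nabla g|(p)\ge c/s_0$, and therefore
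\[
K\ge c\,s_0^{-1}r^{-2k}\ge c\,s_0^{k-1}(\log s_0)^{-2k}.
\]
The right side exceeds $1$ for large $s_0$, so it bounds $\sup_D|Rm|$ from below. Multiplying by $e^t=1+s_0$ completes the proof.
\end{proof}

\end{document}
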